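# Splitting the Rosenberg–Zelinsky sequence up to Morita equivalence: from finite groups to algebraic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barmeier, Fuchs, Runkel and Schweigert showed that certain finite groups of invertible bimodules over a simple symmetric special Frobenius algebra, in characteristic zero, act by automorphisms on a Morita equivalent algebra. We extend this to arbitrary algebras, arbitrary characteristic and affine algebraic groups. For algebras in finite tensor categories, we determine exactly for which groups the associativity anomaly is the only obstruction. In positive characteristic this holds for every group. In characteristic zero it holds if and only if the unipotent radical has dimension at most one. The main tool is a vanishing theorem for degree two cohomology of arbitrary algebraic groups in positive characteristic.

## 1. Introduction

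Throughout, $k$ is a field and $\mathcal C$ is an essentially small $k$-linear abelian monoidal category. Its morphism spaces are finite-dimensional, and its tensor product is bilinear and right exact in each variable. Algebras are nonzero. An *algebraic group* is an affine group scheme of finite type over $k$, not necessarily smooth or connected. Its modules and cohomology are rational.

For an algebra $A$ in $\mathcal C$, the Rosenberg–Zelinsky sequence is

$$1\to \operatorname{Inn}(A)\to \operatorname{Aut}(A)\xrightarrow{\ \Psi_A\ }\operatorname{Pic}(A).$$

Here $\operatorname{Pic}(A)$ is the group of classes of invertible bimodules, and $\Psi_A(\alpha)=[A_\alpha]$, where $A_\alpha$ is $A$ with its right action twisted by $\alpha$. We write $Z(A)$ for the algebra of bimodule endomorphisms of $A$.

A Morita equivalence identifies Picard groups. We say that a homomorphism $\theta:G\to\operatorname{Pic}(A)$ **lifts** if there are a Morita equivalence $A\sim A'$ and a homomorphism $\alpha:G\to\operatorname{Aut}(A')$ with $\Psi_{A'}\alpha=\theta$. The paper [BFRS] asks whether $\Psi_{A'}$ can be made surjective, and whether it then has a section.

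### Previously known results

The best result I know on these questions in monoidal categories is [BFRS, Theorem 5.6]. It assumes that:

- $\operatorname{char}k=0$, and $\mathcal C$ is sovereign with simple and absolutely simple unit;
- $A$ is a simple and absolutely simple symmetric special Frobenius algebra;
- $H\le\operatorname{Pic}(A)$ is *admissible*: it is finite, its bimodules $L_h$ have dimension $1$, and the associator cocycle $\psi$ is trivial in cohomology on $H$.

It concludes that $H$ lifts to a symmetric special Frobenius algebra. Distinct trivialisations $\omega$ of $\psi$ give distinct lifts, with fixed algebra $Q(H,\omega)=\bigoplus_hL_h$.

The class $[\psi]$, called the *anomaly*, is the classical obstruction to making $\bigoplus_h L_h$ an algebra; see for example [CG]. For rings, the passage from such an algebra to an action of a finite group is Cohen–Montgomery duality [CM]. These constructions sum over the group, so for infinite groups they leave $\mathcal C$.

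The closest work for groups of positive dimension concerns extending a module $Q$ from a normal subgroup $N$ to $G$. Building on work of Cline and Donkin, Parshall and Scott [PaS] extend some $Q^{\oplus n}$ when $G/N$ is **reductive**. They assume a strong stability condition that includes a compatible $G$-structure on the socle of $Q$. Further obstruction theory is developed in [RW].

### New results

Section 4 defines the group sheaves $\underline{\operatorname{Aut}}(A)$ and $\underline{\operatorname{Out}}(A)\subseteq\underline{\operatorname{Pic}}(A)$. For algebraic groups, lifts are required to be algebraic.

A *coherent action* of $G$ on $A$ is an algebraic family of invertible bimodules $L_g$ with associative isomorphisms $L_g\otimes_AL_h\to L_{gh}$. A homomorphism $G\to\underline{\operatorname{Pic}}(A)$ is **anomaly-free** if it comes from a coherent action. This is the algebraic form of the condition $[\psi]=0$.

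Let $R_u$ denote the unipotent radical, and consider the condition

$$\operatorname{char}k>0\qquad\text{or}\qquad \dim R_u(G_{\bar k})\le1. \tag{$\star$}$$

**Theorem A.** *Let $G$ be an algebraic group satisfying $(\star)$, let $A$ be any algebra in $\mathcal C$, and let $\theta:G\to\underline{\operatorname{Pic}}(A)$ be a homomorphism.*

1. *The homomorphism $\theta$ lifts if and only if it is anomaly-free and takes values in $\underline{\operatorname{Out}}(B)$ for some $B$ Morita equivalent to $A$. In that case, every coherent action inducing $\theta$ comes from an action by automorphisms on some matrix algebra $M_n(B)$.*
2. *Suppose $k$ is algebraically closed and $\mathcal C$ is a finite tensor category. Then $\underline{\operatorname{Out}}(B)=\underline{\operatorname{Pic}}(A)$ for some $B$ Morita equivalent to $A$. Hence $\theta$ lifts if and only if it is anomaly-free.*

Taking $G=\underline{\operatorname{Pic}}(A)$ answers both questions of [BFRS], for algebraic sections, for all algebras in finite tensor categories of positive characteristic.

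Condition $(\star)$ cannot be relaxed for any group.

**Theorem B.** *Let $k$ be algebraically closed, and let $G$ be any algebraic group violating $(\star)$. There are a finite-dimensional $k$-algebra $A$ with centre $k$ and an anomaly-free closed embedding $G\to\underline{\operatorname{Pic}}(A)$ that does not lift.*

For finite groups, the additional conclusions of [BFRS] also survive. The dimension condition is needed exactly when $A'$ is required to be symmetric special Frobenius.

**Theorem C.**

1. *Let $k$, $\mathcal C$ and $A$ be arbitrary. A finite subgroup $H\le\operatorname{Pic}(A)$ lifts if and only if $[\psi]=0$ in $H^3(H,Z(A)^\times)$. In that case there is one algebra $A'$ on which every normalised trivialisation $\omega$ gives a lift $\alpha_\omega$. The map $\omega\mapsto\alpha_\omega$ is injective, and the fixed algebra of $\alpha_\omega$ is $Q(H,\omega)$.*
2. *Under the hypotheses of [BFRS] on $k$, $\mathcal C$ and $A$, an arbitrary subgroup $H\le\operatorname{Pic}(A)$ lifts to a symmetric special Frobenius algebra if and only if it is admissible.*

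Part 1 is an elementary adaptation of [CM]. The main contributions are Theorems A and B and the following tool.

**Theorem D.** *Let $k$ be algebraically closed of characteristic $p>0$. Let $G$ be any algebraic group, $K$ a finite-dimensional $G$-module, and $c\in H^2(G,K)$. There is a finite-dimensional $G$-module $W\neq0$ such that $c\otimes\mathrm{id}_W=0$ in $H^2(G,K\otimes\operatorname{End}W)$.*

For reductive groups this follows from Haboush's Steinberg module argument [Ha]. That argument also kills degree one classes, which is impossible in general. For example, killing the tautological class in $H^1(\mathbb G_a,k)$ would require a matrix $X$ conjugate to $X+a\cdot\mathrm{id}$ for every $a\in k$. The new idea is to reduce to one universal degree two class and to kill it using the vanishing theorem of Peskine and Szpiro [PeS].

There are two further consequences. In both, $k$ is algebraically closed of characteristic $p>0$.

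**Corollary E.** *If $A$ is an algebra in a finite tensor category and $Z(A)=k$, then the reduced identity component of $\underline{\operatorname{Pic}}(A)$ always lifts.*

**Corollary F.** *Let $N$ be a closed normal subgroup scheme of a smooth algebraic group $G$. Let $Q$ be a finite-dimensional $N$-module isomorphic to its twist by every $g\in G(k)$. Then $Q^{\oplus n}$ extends to a $G$-module for some $n\geq1$.*

Corollary F obtains the extension of [PaS] without reductivity and without the strong stability and socle hypotheses.

For groups violating $(\star)$, I do not give a criterion deciding which individual homomorphisms lift.

## 2. Proof of Theorem D

In this section $k$ is algebraically closed of characteristic $p>0$. Rational cohomology is computed by regular cochains and commutes with filtered colimits [Ja, I.4].

The first lemma is a case of the Peskine–Szpiro theorem, with their proof.

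**Lemma 2.1.** *Let $Y$ be the variety of $(n+1)\times n$ matrices of rank $n$. Then $H^2(Y,\mathcal O_Y)=0$.*

*Proof.* Let $O$ be the polynomial ring in the matrix entries and $I$ the ideal of maximal minors. This ideal has height two, so the Hilbert–Burch theorem [Ei, Theorem 20.15] gives a resolution

$$0\to O^n\to O^{n+1}\to O\to O/I\to0.$$

Frobenius is flat on $O$, so each $O/I^{[p^e]}$ also has a free resolution of length two. The ideals $I^{[p^e]}$ are cofinal with the powers of $I$. Hence

$$H^2(Y,\mathcal O_Y)=H^3_I(O)=\varinjlim_e\operatorname{Ext}^3_O(O/I^{[p^e]},O)=0.\qquad\square$$

The second lemma is Haboush's argument.

**Lemma 2.2.** *Let $S$ be a simply connected semisimple group, $V$ a finite-dimensional $S$-module, and $0\ne v\in V^S$. There are a finite-dimensional $S$-module $W\ne0$ and an $S$-map $V\to\operatorname{End}W$ sending $v$ to $\mathrm{id}_W$.*

*Proof.* Put $N=(V/kv)^*$. Let $W$ be the Steinberg module of highest weight $(p^r-1)\rho$. It is both a Weyl module and an induced module [Ja, II.3.18]. Choose $r$ so large that $\nu+(p^r-1)\rho$ is dominant for every weight $\nu$ of $N$.

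By the tensor identity and Kempf vanishing [Ja, II.4.5], $N\otimes W$ has a filtration by induced modules. The group $\operatorname{Ext}^1$ from a Weyl module to an induced module is zero [Ja, II.4.13]. Thus

$$\operatorname{Ext}^1_S(V/kv,\operatorname{End}W)=\operatorname{Ext}^1_S(W,N\otimes W)=0.$$

So the map $v\mapsto\mathrm{id}_W$ extends to $V$. $\square$

Let $U=k^n$ with $n\geq2$, and let

$$P=\left\{\begin{pmatrix}y&z\\0&1\end{pmatrix}:y\in SL_n,\ z\in U\right\}.$$

The group $P$ acts on $U$ through $y$. The entry $z$ defines a $1$-cocycle $\tau:P\to U$. Its cup square is $(\tau\cup\tau)(g,h)=\tau(g)\otimes g\tau(h)$.

**Lemma 2.3.** *Theorem D holds for the class of $\tau\cup\tau$ in $H^2(P,U\otimes U)$.*

*Proof.* The group $S=SL_{n+1}\times SL_n$ acts transitively on the smooth variety $Y$ by $(x,y)\cdot m=xmy^{-1}$. The scheme-theoretic stabiliser of $\binom{I_n}{0}$ is $P$, embedded in $S$ by its inclusion in $SL_{n+1}$ and its block $y$. Hence $S/P\cong Y$.

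The $P$-module $U$ is the restriction of an $S$-module. Let $S$ act on $k[S]$ by right translation. By [Ja, I.4.10, I.4.8, I.5.12] and Lemma 2.1,

$$H^2(P,U\otimes U\otimes k[S])\cong R^2\operatorname{ind}_P^S(U\otimes U)\cong U\otimes U\otimes H^2(Y,\mathcal O_Y)=0.$$

So $(\tau\cup\tau)\otimes1$ vanishes in $H^2(P,U\otimes U\otimes V)$ for some finite-dimensional $S$-submodule $V\subset k[S]$ containing $1$. Apply the map $V\to\operatorname{End}W$ given by Lemma 2.2 for $v=1$. $\square$

*Proof of Theorem D.* The class $c$ vanishes in an injective module containing $K$, hence in a finite-dimensional module $K'\supseteq K$. Put $F=K'/K$. Then $c$ is the image, under the connecting homomorphism, of the class of a $1$-cocycle $a:G\to F$.

Choose a linear splitting $K'=K\oplus F$. The action has the form

$$g(x,f)=\bigl(gx+b(g)(gf),\,gf\bigr)$$

for a $1$-cocycle $b:G\to\operatorname{Hom}(F,K)$. Computing the connecting homomorphism shows that $c$ is represented by

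$$c(g,h)=b(g)\bigl(g\,a(h)\bigr).$$

Let $U$ be the direct sum of $\operatorname{Hom}(F,K)$, $F$, and one-dimensional modules chosen so that $\det U$ is trivial and $n=\dim U\ge2$. The action on $U$ and the cocycle $(b,a,0)$ define a homomorphism $\phi:G\to P$.

Projection and evaluation give a $G$-map

$$U\otimes U\to\operatorname{Hom}(F,K)\otimes F\to K$$

that sends $\phi^*(\tau\cup\tau)$ to $c$. So the pullback along $\phi$ of the module in Lemma 2.3 has the required property. $\square$

## 3. A stable splitting theorem

Formulas for group schemes are understood on points with values in arbitrary commutative $k$-algebras.

Let $E$ be a finite-dimensional $k$-algebra and $E^\times$ its unit group, which is smooth and connected. An **$E$-extension** of $G$ is an exact sequence of algebraic groups

$$1\to E^\times\to\Gamma\to G\to1$$

with an action $e\mapsto{}^\gamma e$ of $\Gamma$ on the algebra $E$, such that ${}^ue=ueu^{-1}$ and $\gamma u\gamma^{-1}={}^\gamma u$ for $u\in E^\times$.

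**Theorem 3.1.** *Suppose $G$ satisfies $(\star)$. For every $E$-extension $\Gamma$ of $G$ there are $n\ge1$ and a morphism of schemes $t:\Gamma\to GL_n(E)$ with*

$$t(\gamma\delta)=t(\gamma)\,{}^\gamma t(\delta),\qquad t(u)=u^{-1}I_n\quad(u\in E^\times).\tag{1}$$

*Proof.* An *$(E,\Gamma)$-module* will mean a finite-dimensional left $E$-module with a rational $\Gamma$-action such that $\gamma(em)={}^\gamma e\,\gamma(m)$ and the subgroup $E^\times$ acts by multiplication.

It suffices to find a nonzero $(E,\Gamma)$-module that is free over $E$. Indeed, on row vectors the action then reads $\gamma(m)={}^\gamma m\,s(\gamma)$. Here $s(\gamma\delta)={}^\gamma s(\delta)\,s(\gamma)$ and $s(u)=uI_n$, so $t(\gamma)=s(\gamma)^{-1}$ satisfies (1).

**Step 1: we may assume $k$ algebraically closed.** A solution over $\bar k$ is defined over a finite extension $k'$. Viewed as a vector space over $k$, it is an $(E,\Gamma)$-module, and it is free over $E$.

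**Step 2: we may assume $G$ smooth and connected.** Let $\Gamma_0$ be the preimage of $G^0_{\mathrm{red}}$. It is smooth, and $\Gamma/\Gamma_0=\operatorname{Spec}\Lambda$ for a finite-dimensional algebra $\Lambda$. The smooth surjection $\Gamma\to\operatorname{Spec}\Lambda$ has a section $x_0\in\Gamma(\Lambda)$.

Given a solution $M_0$ for $\Gamma_0$, form the induced module

$$M=\{f:\Gamma\to M_0\mid f(xy)=y^{-1}f(x)\text{ for }y\in\Gamma_0\},$$

with

$$(\gamma f)(x)=f(\gamma^{-1}x),\qquad(ef)(x)=({}^{x^{-1}}e)\,f(x).$$

These formulas give $\gamma(ef)={}^\gamma e\,\gamma f$. For $u\in E^\times$ we have

$$f(u^{-1}x)=f\bigl(x\,({}^{x^{-1}}u)^{-1}\bigr)=({}^{x^{-1}}u)f(x),$$

so $M$ is an $(E,\Gamma)$-module.

Evaluation at $x_0$ identifies $M$ with the free $E\otimes\Lambda$-module $M_0\otimes\Lambda$, twisted by the automorphism $x_0^{-1}$ of $E\otimes\Lambda$. A twist of a free module is free. Hence $M$ is nonzero and free over $E$.

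From now on $\Gamma$ is smooth and connected. It therefore preserves the radical $J$ of $E$ and its powers, and it fixes each central idempotent of $E/J$.

**Step 3: there is a nonzero $(E,\Gamma)$-module free over $E/J$.** Let $S$ be a simple $E$-module. It is simple over $E^\times$, because units span $E$. It embeds in $k[E^\times]$, which is a quotient of $k[\Gamma]$. So $S$ is a composition factor of $V|_{E^\times}$ for some simple $\Gamma$-module $V$.

The $\Gamma(k)$-translates of a simple $E^\times$-submodule span $V$. Thus $V|_{E^\times}$ is a direct sum of twists of $S$ by elements of $\Gamma(k)$. All these twists are isomorphic to $S$, because $\Gamma$ fixes the central idempotents of $E/J$.

Hence the $E^\times$-action on $V$ extends to an $E$-action with $V\cong S^{\oplus m}$. The identity $\gamma(ev)={}^\gamma e\,\gamma(v)$ holds for units $e$, and so for all $e$. A direct sum of suitable multiples of these modules, over all $S$, is free over $E/J$.

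**Step 4: lifting through the radical.** We remove obstructions by tensoring, following the method of [PaS]. Let $i\geq1$, and let $\bar M$ be a nonzero $(E,\Gamma)$-module free over $E/J^i$. We construct one that is free over $E/J^{i+1}$.

Choose a free $E/J^{i+1}$-module $M$ with $M/J^iM=\bar M$. Put $K=\operatorname{Hom}_E(M,J^iM)$, a square-zero ideal of $\operatorname{End}_E(M)$. Let $\widetilde\Gamma\subset\Gamma\times GL(M)$ be the closed subgroup of pairs $(\gamma,T)$ such that $T(em)={}^\gamma e\,T(m)$ and $T$ induces $\gamma$ on $\bar M$.

Every point $\gamma$ admits such a $T$: lift the images of a basis. So $\widetilde\Gamma\to\Gamma$ is surjective, with kernel $1+K$.

The pairs $(u,\ m\mapsto um)$ form a normal copy of $E^\times$ in $\widetilde\Gamma$. Both this copy and $1+K$ act trivially on $K$ by conjugation. Thus $K$ is a $G$-module, and $\widetilde G=\widetilde\Gamma/E^\times$ is an extension of $G$ by the vector group $1+K$. Moreover $\widetilde\Gamma=\Gamma\times_G\widetilde G$, since the natural map is a map of $K$-torsors over $\Gamma$.

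As $G$ is affine, the torsor $\widetilde G\to G$ has a section as a scheme, which we normalise at $1$. This gives a regular family $(\gamma,T_\gamma)\in\widetilde\Gamma$ in which $T_u$ is multiplication by $u$ and

$$T_\gamma T_\delta=(1+c(g,h))\,T_{\gamma\delta}.$$

Here $g,h$ are the images of $\gamma,\delta$ in $G$, and $c$ is a normalised $2$-cocycle with values in $K$.

There is a finite-dimensional $G$-module $W\neq0$ for which $c\otimes\mathrm{id}_W$ is a coboundary:

- In positive characteristic, this is Theorem D.
- In characteristic zero, take $W=k$. The quotient $G/R_u(G)$ is linearly reductive, so $H^2(G,K)$ embeds in $H^2(R_u(G),K)$. By $(\star)$, $R_u(G)$ is trivial or $\mathbb G_a$. For $\mathbb G_a$, the injective resolution $0\to K\to K\otimes k[x]\xrightarrow{d/dx}K\otimes k[x]\to0$ shows that $H^2$ vanishes.

Write

$$c(g,h)\otimes\mathrm{id}_W=g\cdot b(h)-b(gh)+b(g),$$

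with $b:G\to K\otimes\operatorname{End}W$ regular. Then $b(1)=0$. On $M\otimes W$ set

$$\sigma(\gamma)=(1-b(g))\,(T_\gamma\otimes g).$$

Since $K^2=0$,

$$\sigma(\gamma)\sigma(\delta)=\bigl(1-b(g)-g\cdot b(h)+c(g,h)\otimes\mathrm{id}_W\bigr)(T_{\gamma\delta}\otimes gh)=\sigma(\gamma\delta).$$

Each $\sigma(\gamma)$ is $\gamma$-semilinear, and $\sigma(u)$ is multiplication by $u$. So $M\otimes W$ is an $(E,\Gamma)$-module free over $E/J^{i+1}$. As $J$ is nilpotent, induction completes the proof. $\square$

## 4. Proof of Theorem A

### Families of bimodules

Let $R$ range over finitely generated commutative $k$-algebras. Let $\mathcal C_R$ be the category of $R$-modules in the ind-completion of $\mathcal C$. It is monoidal under $\otimes_R$, and base change is monoidal. For $X\in\mathcal C$ put $X_R=X\otimes_kR$.

Objects of $\mathcal C$ are compact in the ind-completion, and flat modules are filtered colimits of finite free modules. So for $X\in\mathcal C$, $M\in\mathcal C_R$ and $R\to R'$ flat,

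$$\operatorname{Hom}(X,M\otimes_RR')=\operatorname{Hom}(X,M)\otimes_RR'.\tag{2}$$

In particular $\operatorname{Hom}_{\mathcal C_R}(X_R,Y_R)=\operatorname{Hom}(X,Y)\otimes R$, and morphisms $\mathbf 1\to M$ satisfy faithfully flat descent.

Let $B$ be an algebra in $\mathcal C$, and put $E=\operatorname{Hom}(\mathbf 1,B)$, a finite-dimensional algebra. We define:

- $\underline{\operatorname{Aut}}(B)$ is the functor $R\mapsto\operatorname{Aut}(B_R)$, a closed subgroup of $\operatorname{End}(B)^\times$;
- $\underline{\operatorname{Out}}(B)$ is its quotient by the image of the conjugation map $\operatorname{Ad}:E^\times\to\underline{\operatorname{Aut}}(B)$;
- $\underline{\operatorname{Pic}}(B)$ is the fppf sheaf associated with $R\mapsto\operatorname{Pic}(B_R)$.

The Rosenberg–Zelinsky sequence embeds $\underline{\operatorname{Out}}(B)$ in $\underline{\operatorname{Pic}}(B)$.

A **coherent action** of $G$ on $B$ assigns an invertible $B_R$-bimodule $L_g$ to each $g\in G(R)$, together with associative isomorphisms $L_g\otimes_{B_R}L_h\to L_{gh}$. All data are compatible with base change. The isomorphism for $g=h=1$ identifies $L_1$ with $B_R$, and $\bigoplus_{g\in G(R)}L_g$ is then a unital graded algebra.

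Morita equivalences transport coherent actions. An action $\alpha$ by automorphisms gives the coherent action $L_g=(B_R)_{\alpha_g}$.

We use element notation for multiplication by morphisms out of $\mathbf 1$. This needs no braiding.

**Lemma 4.1.** *Let $L,L'$ be inverse $B_R$-bimodules, with pairings forming a Morita context. Suppose $L\cong B_R$ as a right module. Then there are $\ell:\mathbf 1\to L$ and $\ell':\mathbf 1\to L'$ with $\ell\ell'=1=\ell'\ell$. For any such pair, $\alpha(b)=\ell b\ell'$ is an automorphism of $B_R$, and $b\mapsto b\ell$ is a bimodule isomorphism $(B_R)_\alpha\to L$.*

*Proof.* A right module isomorphism $B_R\to L$ is left multiplication by some $\ell$. Tensoring with $L'$ shows that left multiplication by $\ell$ is also an isomorphism $L'\to B_R$. So $\ell\ell'=1$ for some $\ell'$. Then $\ell(\ell'\ell)=\ell$ forces $\ell'\ell=1$.

The map $\alpha$ is multiplicative, with inverse $b\mapsto\ell'b\ell$. The map $b\mapsto b\ell$ has inverse $x\mapsto x\ell'$. It is a bimodule map because $\alpha(b)\ell=\ell b$. $\square$

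### Part 1

If $\theta$ lifts to $A'$, then it takes values in $\underline{\operatorname{Out}}(A')$ and comes from a coherent action.

Conversely, transport a coherent action inducing $\theta$ to $B$. Let $\Gamma(R)$ be the group of pairs $(g,\ell)$, where $g\in G(R)$ and $\ell\in\operatorname{Hom}(\mathbf 1,L_g)$ is a unit of the graded ring $\bigoplus_h\operatorname{Hom}(\mathbf 1,L_h)$. By (2), $\Gamma$ is an fppf sheaf. The kernel of $\Gamma\to G$ is $E^\times$.

Since $\theta$ takes values in $\underline{\operatorname{Out}}(B)$, each $L_g$ is fppf locally free of rank one as a right module. By Lemma 4.1, $\Gamma\to G$ is an $E^\times$-torsor. Hence $\Gamma$ is an algebraic group. With its conjugation action on $E$, it is an $E$-extension of $G$.

Take $t$ from Theorem 3.1. For $g\in G(R)$, choose locally a preimage $\gamma=(g,\ell)$ and put

$$w_g=t(\gamma)\,\ell\in\operatorname{Hom}(\mathbf 1,M_n(L_g)).$$

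By (1), $t(u\gamma)=t(\gamma)u^{-1}$. So $w_g$ does not depend on $\gamma$, and it descends to $R$. Again by (1), $w_gw_h=w_{gh}$ and $w_1=1$.

Conjugation by $w_g$ therefore defines a homomorphism $\alpha:G\to\underline{\operatorname{Aut}}(M_n(B))$. The maps $b\mapsto bw_g$ are bimodule isomorphisms $M_n(B_R)_{\alpha_g}\to M_n(L_g)$, compatible with products and base change. Finally, $M_n(L_g)$ is the transport of $L_g$ along the standard Morita equivalence $B\sim M_n(B)$. $\square$

### Part 2

For vector spaces, the equality of the outer automorphism group and the Picard group of a basic algebra is classical [Bo]. We use the same idea.

The category $\mathcal C_A$ of right $A$-modules is a finite abelian category. Let $X$ be the direct sum of its indecomposable projective objects, each taken once. The internal Hom functor $\underline{\operatorname{Hom}}(X,-)$ is exact, because for every projective $V\in\mathcal C$ the functor

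$$\operatorname{Hom}(V,\underline{\operatorname{Hom}}(X,-))=\operatorname{Hom}_A(V\otimes X,-)$$

is exact, by rigidity and projectivity of $X$. Also, every object of $\mathcal C_A$ is a quotient of a multiple of $X$.

Under these two conditions, $\underline{\operatorname{Hom}}(X,-)$ is an equivalence of module categories $\mathcal C_A\simeq\mathcal C_B$, where $B=\underline{\operatorname{Hom}}(X,X)$. Such an equivalence is given by an invertible bimodule [EGNO, Theorem 7.10.1 and Proposition 7.11.1].

Thus $B$ is Morita equivalent to $A$, the right module $B$ is a projective generator, and $E=\operatorname{End}_B(B)$ is basic. The functor $\operatorname{Hom}_B(B,-)$ identifies right $B_R$-modules with right $E\otimes R$-modules, compatibly with base change.

Let $L$ be an invertible $B_R$-bimodule. As a right module it is the image of $B_R$ under an autoequivalence. It therefore corresponds to a finitely generated projective $E\otimes R$-module $F$.

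At a maximal ideal $\mathfrak m$ of $R$, the fibre $F/\mathfrak mF$ is the image of $E$ under an autoequivalence. An autoequivalence permutes the indecomposable projectives, so $F/\mathfrak mF\cong E$.

Lift this isomorphism to an $E\otimes R$-map $E\otimes R\to F$. Both sides are finitely generated projective over $R$, so the map is an isomorphism near $\mathfrak m$. By Lemma 4.1, $L$ locally comes from an automorphism. Hence $\underline{\operatorname{Out}}(B)=\underline{\operatorname{Pic}}(B)$, and Part 1 gives the last assertion. $\square$

## 5. Proof of Theorem B

Now $k$ is algebraically closed of characteristic zero, and $U=R_u(G)$ has dimension $d\geq2$.

**A nonzero class.** The cohomology of $U$ equals that of its Lie algebra [Ho]. A nilpotent Lie algebra is unimodular, so $H^d(U,k)$ is one-dimensional. As $G/U$ is linearly reductive,

$$H^d\bigl(G,H^d(U,k)^*\bigr)=\bigl(H^d(U,k)\otimes H^d(U,k)^*\bigr)^{G/U}\neq0.$$

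Dimension shifting gives a module with nonzero $H^2$. Passing to a submodule, we obtain a finite-dimensional $G$-module $K$ and a normalised $2$-cocycle $c$ with $[c]\ne0$ in $H^2(G,K)$. After adding a direct summand, we may assume that $K$ is faithful.

Choose a finite-dimensional module $K'\supseteq K$ and a regular map $b:G\to K'$ with

$$c(g,h)=g\,b(h)-b(gh)+b(g).$$

**The algebra.** Let $D=k\oplus K$ be the commutative algebra with $K^2=0$. Make $N=k\oplus K'$ a $D$-module by $\kappa\cdot(\lambda,x)=(0,\lambda\kappa)$ for $\kappa\in K$. Put

$$A=\begin{pmatrix}D&N\\0&k\end{pmatrix}.$$

This algebra is basic. Its centre is $k$, because $N$ is a faithful $D$-module.

The operator $T_g(\lambda,x)=(\lambda,\,gx+\lambda b(g))$ on $N$ is invertible and semilinear for the action of $g$ on $D$. It satisfies $T_gT_h=(1+c(g,h))T_{gh}$. So the triple $(g,T_g,\mathrm{id})$ defines an automorphism $\alpha_g$ of $A$, and

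$$\alpha_g\alpha_h=\operatorname{Ad}(u_{g,h})\,\alpha_{gh},\qquad u_{g,h}=\operatorname{diag}(1+c(g,h),\,1).$$

The cocycle identity for $c$ says that $u_{g,h}u_{gh,l}=\alpha_g(u_{h,l})u_{g,hl}$. Hence the rules

$$L_g=A\ell_g,\qquad\ell_ga=\alpha_g(a)\ell_g,\qquad\ell_g\ell_h=u_{g,h}\ell_{gh}$$

define a coherent action.

The induced map $\theta:G\to\underline{\operatorname{Pic}}(A)=\underline{\operatorname{Out}}(A)$ is a closed embedding. Indeed, inner automorphisms act trivially on the commutative quotient $D$ of $A$, whereas $G$ acts faithfully on it.

**There is no lift.** Every Morita equivalence is given by a progenerator $(e_1A)^{\oplus r}\oplus(e_2A)^{\oplus s}$, where $e_1,e_2$ are the diagonal idempotents and $r,s\geq1$. The corresponding algebra is

$$A'=\begin{pmatrix}M_r(D)&M_{r\times s}(N)\\0&M_s(k)\end{pmatrix}.$$

On $A'$, the class $\theta(g)$ is represented by $\alpha'_g$, which applies $\alpha_g$ to each entry. We have $\alpha'_g\alpha'_h=\operatorname{Ad}(u'_{g,h})\alpha'_{gh}$, where $u'_{g,h}=\operatorname{diag}((1+c(g,h))I_r,\,I_s)$.

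For a unit $v$ of $A'$, write the determinant of its upper left block as $\lambda(1+\delta(v))$, with $\lambda\in k^\times$ and $\delta(v)\in K$. Then $\delta$ is an algebraic homomorphism from $\operatorname{Inn}(A')=A'^\times/k^\times$ to $K$. It satisfies

$$\delta(\alpha'_g(v))=g\,\delta(v),\qquad\delta(u'_{g,h})=r\,c(g,h).$$

Suppose $\beta$ is a lift of $\theta$, and write $\beta_g=\operatorname{Ad}(v_g)\alpha'_g$. The map $g\mapsto\beta_g(\alpha'_g)^{-1}$ is regular, with values in the closed subgroup $\operatorname{Inn}(A')$. So $f(g)=\delta(v_g)$ is regular.

Multiplicativity of $\beta$ gives $v_g\,\alpha'_g(v_h)\,u'_{g,h}\in k^\times v_{gh}$. Applying $\delta$ yields

$$r\,c(g,h)=f(gh)-f(g)-g\,f(h).\tag{3}$$

Since $r\ne0$ in $k$, this contradicts $[c]\neq0$. $\square$

**Example 5.1.** Apply the construction to $G=\mathbb G_a^2$, the trivial module $K=k\epsilon$, and $c(g,h)=g_1h_2\epsilon$. Take $K'=k\epsilon\oplus kq$, with $gq=q+g_1\epsilon$ and $b(g)=g_2q$. Then $A$ has dimension six.

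The right side of (3) is now symmetric in $g,h$ for every function $f$, regular or not. The left side is not symmetric. So for no $A'$ Morita equivalent to $A$ does $\Psi_{A'}$ have a section, even as a map of abstract groups.

Nevertheless the anomaly vanishes on the whole abstract group $\operatorname{Pic}(A)=\operatorname{Out}(A)$. To see this, let $\chi:A\to k$ be the lower right entry. Every automorphism preserves $\chi$, because $e_1Ae_1\not\cong e_2Ae_2$. Choose representatives $\alpha_x$ of the outer classes, and write $\alpha_x\alpha_y=\operatorname{Ad}(u_{x,y})\alpha_{xy}$ with $\chi(u_{x,y})=1$. The two sides of the cocycle identity for $u$ differ by a scalar. Applying $\chi$ shows that this scalar is $1$.

The example also shows that Corollary E fails in characteristic zero.

## 6. Proof of Theorem C

### Part 1

Fix representatives $L_h$ with $L_1=A$. Normalised trivialisations $\omega$ of $\psi$ correspond bijectively to associative unital families of isomorphisms $\mu_{g,h}:L_g\otimes_AL_h\to L_{gh}$. Such a family is the multiplication of $Q=Q(H,\omega)$. A lift yields such a family, by transporting the isomorphisms $A'_{\alpha_g}\otimes_{A'}A'_{\alpha_h}\cong A'_{\alpha_{gh}}$. This proves necessity.

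Given $\mu$, form the following subalgebra of the $H\times H$ matrices over $Q$:

$$A'=\bigoplus_{x,y\in H}L_{x^{-1}y}\,e_{x,y}.$$

Put $e=e_{1,1}$, $X=A'e$ and $Y=eA'$. Then $Y\otimes_{A'}X=eA'e=A$. The multiplication $X\otimes_AY\to A'$ is the direct sum of the isomorphisms $\mu_{x^{-1},y}$. Hence $A'$ is Morita equivalent to $A$.

The transport of $L_g$ is $\bigoplus_{x,y}L_{x^{-1}gy}\,e_{x,y}=A'w_g$, where $w_g=\sum_ye_{gy,y}$ is a permutation matrix. So conjugation by $w_g$ defines a lift $\alpha_\omega$. It sends block $(x,y)$ identically onto block $(gx,gy)$.

The group permutes the blocks freely, and the orbits are indexed by $x^{-1}y$. The fixed algebra is therefore $Q$, embedded by the algebra map $q\mapsto\sum_xq\,e_{x,xh}$ on $L_h$. No division by $|H|$ is needed.

It remains to compare different $\omega$. The $A$-bimodule $X=\bigoplus_xL_{x^{-1}}$ does not depend on $\omega$. Left multiplication identifies $A'$ with its internal endomorphism algebra $X\otimes_AX^\vee$. Indeed, on block $(x,y)$ this map is the isomorphism

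$$L_{x^{-1}y}\to L_{x^{-1}}\otimes_AL_{y^{-1}}^\vee$$

adjoint to $\mu_{x^{-1}y,\,y^{-1}}$. So all the lifts live on one algebra, with one Morita bimodule.

On that algebra, $\alpha_\omega(g)$ maps block $(x,1)$ to block $(gx,g)$ by the adjoint of $\mu_{x^{-1},g^{-1}}$. Hence $\alpha_\omega$ determines $\omega$. $\square$

### Part 2

Sufficiency is [BFRS, Theorem 5.6]. Suppose conversely that $\alpha$ lifts $H$ to a symmetric special Frobenius algebra $B$. As above, $\psi$ is trivial in cohomology on $H$.

*The group is finite.* The bimodules $B_{\alpha_h}$ are simple and pairwise non-isomorphic. For a finite subset $F\subseteq H$, consider the bimodule map

$$B\otimes B\to\bigoplus_{h\in F}B_{\alpha_h},\qquad b\otimes b'\mapsto(b\,\alpha_h(b'))_h.$$

Each component is nonzero, so the map is an epimorphism. If $\sum_{h\in F}\lambda_h\alpha_h=0$, then its composite with $(\lambda_h\,\mathrm{id}_B)_h$ is zero, so every $\lambda_h$ is zero. Thus $|H|\le\dim_k\operatorname{End}(B)$.

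*The dimensions are $1$.* Let $d$ be the right dimension in the category of $A$-bimodules. It is multiplicative, and the right dimension in $\mathcal C$ of a bimodule $M$ is $\dim(A)\,d(M)$ [BFRS, Appendix]. Also, $\dim A$ and $\dim B$ are nonzero [BFRS, Remark 2.7].

Let ${}_BX_A$ and ${}_AY_B$ give the Morita equivalence. Then

$$d(A\otimes X)\,d(Y\otimes A)=d(A\otimes B\otimes A)=\dim A\,\dim B\ne0.$$

As right $A$-modules, $X\otimes_AL_h\cong B_{\alpha_h}\otimes_BX\cong X$. So $d(A\otimes X)\,d(L_h)=d(A\otimes X)$, which gives $d(L_h)=1$. The left dimension of an invertible object is the inverse of its right dimension, so it is also $1$. $\square$

## 7. Proofs of the corollaries

*Proof of Corollary E.* Take $B$ as in the proof of Theorem A(2), so that $E=\operatorname{Hom}(\mathbf 1,B)$ is basic and $Z(B)=k$. Put $\Delta=\underline{\operatorname{Aut}}(B)^0_{\mathrm{red}}$. Choose an algebra homomorphism $\chi:E\to k$. There are finitely many of these, so $\Delta$ fixes $\chi$.

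The kernel of $\operatorname{Ad}$ is $\mathbb G_m$. Hence $u\mapsto(\chi(u),\operatorname{Ad}u)$ embeds $E^\times$ as a normal subgroup of $\Gamma=\mathbb G_m\times\Delta$. Acting on $B$ through $\Delta$, the group $\Gamma$ is an $E$-extension of

$$\Delta/\operatorname{Ad}(E^\times)=\underline{\operatorname{Pic}}(A)^0_{\mathrm{red}}.$$

Take $t$ from Theorem 3.1. By (1), the formula $\gamma\cdot b=t(\gamma)\,{}^\gamma b\,t(\gamma)^{-1}$ defines an action of $\Gamma$ on $M_n(B)$ that is trivial on $E^\times$. The induced action of the quotient is the required lift. $\square$

*Proof of Corollary F.* Assume $Q\neq0$. Let $\sigma$ be the representation of $N$ on $Q$, and put $E=\operatorname{End}_N(Q)$. Let $\widetilde G\subset G\times GL(Q)$ be the closed subgroup of pairs $(g,T)$ with

$$T\sigma(x)T^{-1}=\sigma(gxg^{-1})\qquad(x\in N).$$

The projection $\widetilde G\to G$ has kernel $E^\times$. It is surjective on $k$-points and $G$ is smooth, so it is faithfully flat.

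The pairs $(x,\sigma(x))$ form a normal copy of $N$ that acts trivially on $E$ by conjugation. So $\Gamma=\widetilde G/N$ is an $E$-extension of $G/N$.

Take $t$ from Theorem 3.1. Let $(g,T)$, with image $\gamma\in\Gamma$, act on $Q^{\oplus n}$ by $t(\gamma)\,T^{\oplus n}$. By (1), this is a representation of $\widetilde G$ that is trivial on $E^\times$. It descends to $G$ and restricts to $\sigma^{\oplus n}$ on $N$. $\square$
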